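\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\Rp}{R_{\mathrm{peak}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[The peak of the superradiant burst]{The peak of the superradiant burst in three-dimensional arrays and clouds of atoms}
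\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the collective decay of $N$ initially excited two-level atoms in free space, under the full many-body master equation with dipole-dipole interactions. For every three-dimensional ensemble with fixed density and a minimal distance between the atoms, ordered or not, we prove that the peak photon emission rate is $N^{4/3}$ up to a power of $\log N$. For dilute random clouds it is $N$ times the optical depth, to the same precision. The dynamics therefore reaches, up to logarithms, the largest rate that any state can have. The proof shows that radiation trapping for a linear $N\times N$ problem forces a burst in the many-body problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We determine how the intensity of Dicke's superradiant burst grows with the number of atoms when the sample is a three-dimensional body much larger than the wavelength. Such a sample has no permutation symmetry, radiates into a growing number of modes, and starts from an unstable state. We do not approximate its evolution. Instead we bound the probability that the burst fails to occur, using that the damping has low rank compared with the number of atoms.

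\subsection{Description of the model}
The state space is $(\CC^2)^{\otimes N}$, and $\sigma_j$ is the lowering operator $\sigma=|{\downarrow}\rangle\langle{\uparrow}|$ of the $j$-th atom. Units are chosen so that the decay rate of one atom and the resonant wave number equal $1$. A \emph{coupling matrix} is a matrix $A\in\CC^{N\times N}$ with
\[ A_{jj}=\tfrac12,\qquad \Gamma:=A+A^*\ge0 .\]
If we write $A=\Gamma/2+iJ$, then $\Gamma$ describes collective decay and the Hermitian matrix $J$ describes coherent exchange. With $K=\sum_{j,k}A_{jk}\sigma_j^*\sigma_k$, the density matrix of the atoms solves
\begin{equation}\label{eq:master}
\dot\rho_t=\cL\rho_t:=-K\rho_t-\rho_tK^*+\sum_{j,k}\Gamma_{jk}\,\sigma_k\rho_t\sigma_j^*,
\qquad \rho_0=\big(|{\uparrow}\rangle\langle{\uparrow}|\big)^{\otimes N}.
\end{equation}
For atoms in free space, with positions $x_j\in\RR^3$ and unit polarization vectors $p_j\in\CC^3$, the couplings are \cite{Leh70}
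\begin{equation}\label{eq:free}
A_{jk}=-\frac{3i}{4}\,\bar p_j\cdot\Big[(1+\nabla\nabla^T)\frac{e^{i|x|}}{|x|}\Big]_{x=x_j-x_k}p_k,\qquad j\ne k.
\end{equation}
For atoms at positions $x_j\in\RR$ along a bidirectional waveguide they are
\begin{equation}\label{eq:guide}
A_{jk}=\tfrac12e^{i|x_j-x_k|}.
\end{equation}
The observable $\cN=\sum_j\sigma_j\sigma_j^*$ counts the atoms that have decayed, and hence the photons that have been emitted. The \emph{emission rate} and its peak are
\[ R(t):=\frac{d}{dt}\tr(\cN\rho_t)=\sum_{j,k}\Gamma_{jk}\tr(\sigma_j^*\sigma_k\rho_t),\qquad \Rp:=\sup_{t\ge0}R(t).\]
Always $R(0)=N$, and for independent atoms this is the peak.

\subsection{State of the art and motivation}
Dicke \cite{Dic54} found that permutation symmetric decay produces a burst with $\Rp$ of order $N^2$; see \cite{MTC22} for a rigorous analysis of this case. Extended samples have mostly been treated by few-mode or Maxwell--Bloch approximations \cite{RE71,PSV79,GH82}, most recently in \cite{CLSC26}. For \eqref{eq:master} itself, exact criteria at $t=0$ decide whether the rate starts to increase \cite{Rob21,MA22}, but not how large it becomes.

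The closest results concern the largest emission rate $R_\star$ among \emph{all} states. Mok, Poddar, Sierra, Rusconi, Preskill and Asenjo-Garcia \cite{Mok26} obtained the law $R_\star\sim N^{\frac32-\frac1{2d}}$ for $d$-dimensional arrays. Rusconi et al.\ \cite{Rus26} extended it to clouds and identified it as $N$ times the optical depth. They leave open whether this rate is reached from the fully inverted state, and they point out that dipolar interactions might suppress the burst.

The evidence on this question is mixed. Truncated cumulant expansions \cite{ROY23,HY25} show superlinear growth at accessible sizes. However, Holzinger and Yelin \cite{HY25} see the effective exponent decrease with $N$ and conclude that the peak is asymptotically linear in free space. Many-body superradiance has now been observed in ordered arrays \cite{Dou26}. We know of no earlier proof of a superlinear lower bound on $\Rp$ for a free-space ensemble of fixed density.

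\smallskip\noindent\textbf{Radiation trapping and the burst.}
If the atoms are replaced by linear oscillators with one quantum each, the mean number of photons emitted by time $T$ is
\begin{equation}\label{eq:trap}
\cD(T):=\tr\big(1-e^{-TA^*}e^{-TA}\big).
\end{equation}
For very small $T$ this is about $NT$. If $\Gamma$ has low rank, the bright modes soon empty and $\cD(T)\ll NT$: the radiation is trapped. We show that this \emph{slowing down} of the linear system implies a \emph{speeding up} of the inverted one.

The argument compares two volumes. On the subspace where few atoms have decayed, every eigenvalue of $\rho_T$ is at most about $e^{-NT}$. On the other hand, the evolution can essentially reach only $e^{C\cD(T)\log N}$ dimensions of that subspace. When $\cD(T)\log N\ll NT$, the subspace carries almost no probability.

To count dimensions we dominate $\rho_T$ by a mixture of product states. The construction combines quantum state diffusion \cite{GP92} with the stochastic Hartree decoupling of Carusotto, Castin and Dalibard \cite{CCD01}; for Dicke's model an exact diffusion on product states is given in \cite{Bos26}. We then cover the paths of the mixture scale by scale, as in dimension estimates for attractors \cite{MP76}, using the Gaussian entropy bound of Kuelbs and Li \cite{KL93}.

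\subsection{Main results}
Call a configuration \emph{$a$-separated} if $|x_j-x_k|\ge a$ for $j\neq k$. We treat three settings:
\begin{itemize}
\item dense ensembles, which include all three-dimensional lattices, with any spacing, with vacancies or with positional disorder;
\item dilute random clouds of radius $L$, whose optical depth $N/L^2$ may be as small as a power of $\log N$;
\item atoms at arbitrary positions along a waveguide.
\end{itemize}

\begin{theo}\label{theo:main}
Let $a\in(0,1]$ and $\varrho>0$. There are $c,C,N_0>0$, depending only on $a$ and $\varrho$, such that the following statements hold for $N\ge N_0$.
\begin{itemize}
\item \emph{(Dense ensembles):} Let $A$ be given by \eqref{eq:free}, with arbitrary polarizations and $a$-separated positions in a ball of radius $L$, where $N\ge\varrho L^3$. Then
\[ c\,\frac{N^{4/3}}{(\log N)^{18}}\le\Rp\le C\,N^{4/3}.\]
Moreover, at a time $T\le CN^{-1/3}(\log N)^2$ we have $\cN\ge cN(\log N)^{-16}$ with probability at least $1-6\exp(-cN^{2/3}(\log N)^{-5})$.

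\item \emph{(Dilute clouds):} Sample $n\ge L^2(\log n)^{26}$ points independently and uniformly in a ball of radius $L$. With probability at least $1-1/n$, for every $a$-separated subset of $N\ge n/2$ points and all polarizations, the couplings \eqref{eq:free} give
\[ c\,\frac{N^2}{L^2(\log N)^{25}}\le\Rp\le C\,\frac{N^2}{L^2}.\]

\item \emph{(Waveguide):} For all positions, the couplings \eqref{eq:guide} give
\[ c\,\frac{N^2}{(\log N)^{18}}\le\Rp\le N^2.\]
\end{itemize}
\end{theo}

The upper bounds follow from the inequality $R\le N\|\Gamma\|$ of \cite{Rus26} and hold for every state. The new statements are the lower bounds. In three dimensions they answer the question of \cite{Rus26} affirmatively up to logarithms, and they exclude asymptotically linear scaling. The factor $(\log N)^2$ in the time agrees with the delay predicted for pencil-shaped samples in \cite{PSV79}. The other logarithmic powers are not optimized, so the theorem is an asymptotic statement and says nothing about a few hundred atoms.

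\smallskip\noindent\textbf{Open questions.}
\begin{itemize}
\item Planar arrays in free space, for which $R_\star\sim N^{5/4}$, are not covered. Their matrix $\Gamma$ is not of low rank.
\item What is the true logarithmic correction, and does the burst contain a fixed fraction of the $N$ photons?
\item Can the separation condition on clouds be dropped? Very close pairs produce large entries of $J$.
\end{itemize}

\smallskip\noindent\textbf{Notation.}
Inner products are antilinear in the first argument. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_{\HS}$ and $\|\cdot\|_1$ for the Hilbert--Schmidt and trace norms, and $\mu_1(A)\ge\mu_2(A)\ge\dots$ for singular values. Also $\langle q\rangle=(1+|q|^2)^{1/2}$. Constants $c,C>0$ may change from line to line.

\section{Mathematical preliminaries}

A standard Brownian motion $W$ in $\CC^N$ is normalized by $dW_j\,d\bar W_k=\delta_{jk}\,dt$ and $dW_j\,dW_k=0$. The maximal inequality for the real and imaginary parts gives
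\begin{equation}\label{eq:max}
\PP\Big(\sup_{t\le T}|W_j(t)|>x\Big)\le4e^{-x^2/(2T)}.
\end{equation}
We use three further standard inequalities.

\begin{prop}[{\cite{Led96} for (1) and (2), \cite[Theorem 1.1]{Tro12} for (3)}]\label{prop:known}
For $v\in L^2(0,T;\CC^N)$ let $W^v(t)=W(t)+\int_0^tv$.
\begin{enumerate}
\item If a real measurable functional satisfies $|\Theta(W^v)-\Theta(W)|\le b\|v\|_{L^2}$ for all $v$, then $\PP(\Theta\ge\EE\Theta+x)\le e^{-x^2/b^2}$ for $x\ge0$.
\item If $S=-S$ is a Borel set of paths, then $\PP(W^v\in S)\ge e^{-\|v\|_{L^2}^2}\,\PP(W\in S)$.
\item If $X_j$ are independent $d\times d$ matrices with $0\le X_j\le b$, and $x\ge e^2\|\sum_j\EE X_j\|$, then $\PP(\|\sum_jX_j\|\ge x)\le d\,e^{-x/b}$.
\end{enumerate}
\end{prop}

The next statement collects the elementary properties of \eqref{eq:master} that we need.

\begin{prop}\label{prop:basic}
Let $A$ be a coupling matrix, $\eps\in(0,1)$, and $\Pi$ the spectral projection of $\cN$ onto $[0,\eps N/2]$. For all $t\ge0$:
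\begin{enumerate}
\item $R(t)\le N\|\Gamma\|$;
\item $\tr(\Pi\,e^{t\cL}X)\le\tr(\Pi X)$ for all $X\ge0$;
\item $\Pi\rho_t\Pi\le e^{-(1-\eps)Nt}\,\Pi$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): For a unit vector $\Psi$ we have $\sum\Gamma_{jk}\langle\sigma_j\Psi,\sigma_k\Psi\rangle\le\|\Gamma\|\sum\|\sigma_j\Psi\|^2\le N\|\Gamma\|$.

(2): The operator $K$ commutes with $\Pi$, and $\Pi\sigma_k=\Pi\sigma_k\Pi$ because $\sigma_k$ raises $\cN$. So $\cL$ preserves the space $\{X:\Pi X\Pi=0\}$, and the positive map $\mathcal T_tX:=\Pi(e^{t\cL}X)\Pi$ depends only on $\Pi X\Pi$. Since $e^{t\cL}$ preserves the trace, $\tr\mathcal T_tX=\tr\mathcal T_t(\Pi X\Pi)\le\tr(\Pi X)$.

(3): We have $\cL1=\sum\Gamma_{jk}[\sigma_k,\sigma_j^*]=2\cN-N$. Hence
\[ \tfrac d{dt}\mathcal T_t1=\mathcal T_t\big(\Pi(2\cN-N)\Pi\big)\le-(1-\eps)N\,\mathcal T_t1 .\]
Integrating and using $\rho_0\le1$ gives the claim.
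\end{proof}

We describe a unit vector $\psi\in\CC^2$, up to its phase, by
\[ m=(s,h)=\big(\langle\psi,\sigma\psi\rangle,\langle\psi,\sigma\sigma^*\psi\rangle\big)\in\CC\times\RR=\RR^3 .\]
These points form the sphere $\mathbb S$ with center $o=(0,\frac12)$ and radius $\frac12$. Direct computation gives
\begin{equation}\label{eq:bloch}
\begin{gathered}
|m|^2=h,\qquad |m-m'|^2=1-|\langle\psi,\psi'\rangle|^2,\\
|(\sigma-s)\psi|=1-h,\qquad |(\sigma-s)^*\psi|=h .
\end{gathered}
\end{equation}
For $m\in\mathbb S^N$ let $\Psi_m$ be the corresponding product state.

In a field $E\in\CC$, the equation $\dot\psi=(\bar E\sigma-E\sigma^*)\psi$ becomes
\begin{equation}\label{eq:rot}
\dot m=\Omega(E)(m-o)=(E,0)+\Omega(E)m,\qquad \Omega(E)(s,h):=\big(-2hE,\,2\re(\bar Es)\big).
\end{equation}
The matrix $\Omega(E)$ is antisymmetric, is real linear in $E$, and has norm $2|E|$. Given a continuous $E:[0,T]\to\CC$, let $y$ solve \eqref{eq:rot} with $y(0)=0$, and let $O$ solve $\dot O=\Omega(E)O$ with $O(0)=1$. We define the \emph{pulse area} and the \emph{nonlinear response} by
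\[ \alpha:=\int_0^T|E|,\qquad \cR[E](t):=y(t)-\Big(\int_0^tE,\,0\Big).\]
Since $|y-o|=\frac12$ and $O$ is orthogonal, $|y|\le\alpha$ and $\|O-1\|\le2\min(1,\alpha)$. For fields with values in $\CC^N$ we use these definitions atom by atom.

\begin{lemm}\label{lemm:atom}
For two fields $E,E':[0,T]\to\CC$,
\[ \sup_{t\le T}\big|\cR[E](t)-\cR[E'](t)\big|\le4(\alpha+\alpha')\sup_{t\le T}\Big|\int_0^t(E-E')\Big| .\]
\end{lemm}

\begin{proof}
Let $X(t)=\int_0^t(E-E')$ and $O(t,u)=O(t)O(u)^{-1}$. By Duhamel's formula,
\[ y(t)-y'(t)=\int_0^tO(t,u)\,\Omega(\dot X(u))\,(y'(u)-o)\,du .\]
Integrate by parts. The boundary term is $(X(t),0)+\Omega(X(t))y'(t)$, and its second summand has norm at most $2\alpha'\sup|X|$. Since $\|\partial_uO(t,u)\|=2|E(u)|$ and $|\dot y'|\le|E'|$, the two remaining integrals are bounded by $2\alpha\sup|X|$ and $2\alpha'\sup|X|$.
\end{proof}

\section{Proofs of the main results}

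\subsection{Reduction to a linear trapping estimate}\label{sec:red}
We call $A$ \emph{$(\Lambda,\ell)$-factorizable} if $A=B_1B_2^*$, where $B_1,B_2$ map some Hilbert space to $\CC^N$ and
\[ \|B_r\|^2\le\Lambda,\qquad (B_rB_r^*)_{jj}\le\ell\qquad (r=1,2,\ \ 1\le j\le N).\]
Both parameters add when matrices are added. The definition implies
\begin{equation}\label{eq:fact}
\|A\|\le\Lambda,\qquad \sum_k|A_{jk}|^2\le\ell\Lambda,\qquad \|\diag(h)A\|_1\le\ell\sqrt N\,\|h\|\quad(h\in\RR^N),
\end{equation}
the last because $\|\diag(h)A\|_1\le\|\diag(h)B_1\|_{\HS}\|B_2\|_{\HS}$.

\begin{theo}[Trapping implies a burst]\label{theo:crit}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $N\ge3$ and $\Lambda,\ell\ge1$, and let $A$ be a $(\Lambda,\ell)$-factorizable coupling matrix. For $T\ge1/\Lambda$ set
\[ \tau=\Lambda T,\qquad \eps=\Big(\frac{\delta^2}{\ell\tau^3\log N}\Big)^2,\qquad D=\frac{\delta NT}{\log N},\qquad \nu=\ell\sqrt\eps\,NT .\]
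If $T\le\eps$ and $\cD(T)\le D$, then the probability of $\cN\le\eps N/2$ in the state $\rho_T$ is at most $6e^{-\nu}$.
\end{theo}

In this subsection $c,C$ are absolute and do not depend on $\delta$, which is taken small. The claim is trivial for $\nu<1$, so we assume $\nu\ge1$. We will often use
\begin{equation}\label{eq:param}
D/\tau^3=\nu/\delta,\qquad NT^2\le\nu\le\delta^2\eps N,\qquad \tau^2\eps N\le\nu/T .
\end{equation}
The projection $\Pi$ is the one in Proposition \ref{prop:basic}.

\smallskip\noindent\textbf{A diffusion on product states.}
For nonzero $\phi_1,\dots,\phi_N\in\CC^2$, let $m_j=(s_j,h_j)$ be the coordinates of $\psi_j=\phi_j/|\phi_j|$. Put
\[ E=As,\quad \ts_j=\sigma_j-s_j,\quad H=\diag(h),\quad Q=(A^*H^2A+\eps)^{1/2},\quad Q'=HAQ^{-1}A^*H .\]
With independent standard Brownian motions $W,W'$ in $\CC^N$, define
\[ d\zeta=\Gamma^{1/2}dW,\qquad d\beta=Q^{1/2}dW',\qquad d\eta=-AQ^{-1/2}dW' .\]
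Consider the It\^o equations
\begin{equation}\label{eq:sde}
d\phi_j=\Big[\big(\bar E_j\sigma_j-E_j\sigma_j^*-\tfrac12\ts_j^*\ts_j\big)dt+\ts_j(d\bar\zeta_j+d\bar\beta_j)+\ts_j^*\,d\eta_j\Big]\phi_j,\qquad \phi_j(0)=|{\uparrow}\rangle .
\end{equation}
Their coefficients are smooth as long as no $\phi_j$ vanishes. By \eqref{eq:bloch} and $\langle\psi_j,\ts_j\psi_j\rangle=0$,
\begin{equation}\label{eq:norm}
d|\phi_j|^2=q_j|\phi_j|^2dt,\qquad q_j:=(1-h_j)^2Q_{jj}+Q'_{jj}.
\end{equation}
The $q_j$ are bounded, so the solution exists for all times.

Let $\vartheta$ be the first time at which $\|m\|^2=\sum_jh_j$ equals $\eps N$. In terms of $\mu_n=\mu_n(HA)$, the eigenvalues of $Q$ are $(\mu_n^2+\eps)^{1/2}$ and those of $Q'$ are $\mu_n^2(\mu_n^2+\eps)^{-1/2}$. Thus \eqref{eq:fact} shows that, up to time $\vartheta$,
\begin{equation}\label{eq:Q}
\|Q\|,\|Q'\|\le2\Lambda,\qquad \sum_jq_j\le\tr Q+\tr Q'\le3\ell\sqrt\eps\,N=3\nu/T .
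\end{equation}

\begin{lemm}[Domination]\label{lemm:dom}
If $0\le F\le\Pi$, then
\[ \tr(F\rho_T)\le e^{3\nu}\Big(\EE\big[1_{\vartheta>T}\langle\Psi_{m(T)},F\Psi_{m(T)}\rangle\big]+e^{-4\nu}\Big).\]
\end{lemm}

\begin{proof}
Let $\Phi=\bigotimes_j\phi_j$. Among the differentials $d\bar\zeta,d\bar\beta,d\eta$ in \eqref{eq:sde}, the only nonzero products are $d\eta_j\,d\bar\beta_k=-A_{jk}\,dt$. Since $A_{jj}=\frac12$, It\^o's formula gives
\[ d\Phi=Y\Phi\,dt+\sum_k\ts_k\Phi\,d\bar\zeta_k+d\Xi,\qquad d\Xi=\sum_j(\ts_j\,d\bar\beta_j+\ts_j^*\,d\eta_j)\Phi ,\]
where
\[ Y=\sum_j(\bar E_j\sigma_j-E_j\sigma_j^*)-\sum_{j,k}A_{jk}\ts_j^*\ts_k=-K+\sum_{j,k}\bar s_j\Gamma_{jk}\sigma_k-\langle s,As\rangle .\]
Expanding the $\ts_j$ and using $2\re\langle s,As\rangle=\langle s,\Gamma s\rangle$, we find for every $X$ that
\[ YX+XY^*+\sum_{j,k}\Gamma_{jk}\ts_kX\ts_j^*=\cL X .\]
The martingales $\zeta$ and $\Xi$ have no covariation. Therefore $X_t=\Phi_t\Phi_t^*$ satisfies
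\[ dX=\cL X\,dt+d\Xi\,d\Xi^*+d(\text{martingale}),\qquad d\Xi\,d\Xi^*\ge0 .\]
As $e^{t\cL}$ is positive, $\tr(F\,e^{(T-t)\cL}X_t)$ is a bounded submartingale on $[0,T]$. It starts at $\tr(F\rho_T)$, and we stop it at $T\wedge\vartheta$.

By \eqref{eq:norm} and \eqref{eq:Q}, $\|\Phi_{T\wedge\vartheta}\|^2\le e^{3\nu}$. This gives the first term. On $\{\vartheta\le T\}$, Proposition \ref{prop:basic}(2) bounds the stopped value by $e^{3\nu}\|\Pi\Psi_{m(\vartheta)}\|^2$. In the state $\Psi_{m(\vartheta)}$, the variable $\cN$ is a sum of independent Bernoulli variables with mean $\eps N$. By Chernoff's bound and \eqref{eq:param}, $\|\Pi\Psi_{m(\vartheta)}\|^2\le e^{-\eps N/8}\le e^{-4\nu}$.
\end{proof}

\smallskip\noindent\textbf{Paths without a burst.}
Let $\bA(s,h)=(As,0)$. Since $\Gamma\ge0$, the maps $e^{-t\bA}$ with $t\ge0$ are contractions. For a continuous path $\zeta$ in $\CC^N$ put
\[ G_t[\zeta]=\int_t^Te^{-(u-t)A}\,d\zeta(u),\qquad \Theta_1(\zeta)=\|G_0[\zeta]\|+\Big(\frac1T\int_0^T\|G_t[\zeta]\|^2dt\Big)^{1/2},\]
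where the first integral is defined by integration by parts. Let $\cC$ be the set of continuous paths $m=(s,h):[0,T]\to\mathbb S^N$ with $\sup_t\|m(t)\|^2\le\eps N$ that satisfy
\begin{equation}\label{eq:class}
m(t)=\int_0^t\bA m+(\zeta(t),0)+\cR[As](t)+f(t)
\end{equation}
for some continuous $\zeta,f$ with $\zeta(0)=0$, $f(0)=0$ and
\begin{equation}\label{eq:classbd}
\Theta_1(\zeta)\le3\sqrt D,\qquad \sup_t\|f(t)\|\le5\sqrt D/\tau .
\end{equation}
Whenever $\sup_t\|m(t)\|^2\le\eps N$, the pulse areas of $E=As$ obey
\begin{equation}\label{eq:alpha}
\|\alpha\|\le\tau\sqrt{\eps N}.
\end{equation}

\begin{lemm}\label{lemm:noise}
The solution of \eqref{eq:sde} satisfies $\PP(\vartheta>T,\ m\notin\cC)\le3e^{-4\nu}$.
\end{lemm}

\begin{proof}
\emph{Step 1: the equation for $m$.} By \eqref{eq:sde} and \eqref{eq:norm}, the projection $P_j=\psi_j\psi_j^*$ satisfies
\[ dP_j=[\bar E_j\sigma_j-E_j\sigma_j^*,P_j]\,dt-\big(\tfrac12\{\ts_j^*\ts_j,P_j\}+q_jP_j\big)dt+d\chi_j\,d\chi_j^*+d\chi_j\,\psi_j^*+\psi_j\,d\chi_j^* ,\]
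where $d\chi_j=\ts_j\psi_j(d\bar\zeta_j+d\bar\beta_j)+\ts_j^*\psi_j\,d\eta_j$. Taking traces against $\sigma_j$ and $\sigma_j\sigma_j^*$ and using \eqref{eq:bloch}, we get
\[ dm_j=\big(\Omega(E_j)(m_j-o)+r_j\big)dt+U_j(d\zeta_j+d\beta_j)+U_j'(h_j\,d\eta_j).\]
Here $|r_j|\le C(1+q_j)$, and $U_j,U_j':\CC\to\RR^3$ are real linear maps of norm at most $C$. The first one is
\[ U_jw=\big((1-h_j)^2w-s_j^2\bar w,\ 2(1-h_j)\re(\bar s_jw)\big),\]
so $|U_jw-(w,0)|\le C\sqrt{h_j}\,|w|$.

\emph{Step 2: the nonlinear part of the noise.} Let $y_j,O_j$ be associated with the field $E_j$, and set $z_j=m_j-y_j-O_j(\zeta_j,0)$. Then
\begin{gather*}
dz_j=(\Omega(E_j)z_j+r_j)\,dt+dZ_j,\\
dZ_j=U_j\,d\zeta_j-O_j(d\zeta_j,0)+U_j\,d\beta_j+U_j'(h_j\,d\eta_j).
\end{gather*}
We work up to time $T\wedge\vartheta$, with pulse areas taken over that interval. The covariance rates of $\zeta$, $\beta$ and $\int H\,d\eta$ are $\Gamma$, $Q$ and $Q'$. By \eqref{eq:Q}, the covariance rate of $Z$ has norm at most $C\Lambda$. By \eqref{eq:param}, \eqref{eq:Q} and \eqref{eq:alpha}, its trace is at most
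\[ C\sum_j(h_j+\alpha_j^2+Q_{jj}+Q'_{jj})\le C\nu/T .\]
Since $q_j\le4\Lambda$, we also have $T^2\|r\|^2\le CT^2(N+\Lambda\nu/T)\le C\tau\nu$. Using the antisymmetry of $\Omega$ and $2\langle z,r\rangle\le\|z\|^2/T+T\|r\|^2$, we obtain
\[ d\|z\|^2\le\big(\|z\|^2+C\tau\nu\big)\frac{dt}T+2\langle z,dZ\rangle .\]
The last term has quadratic variation at most $C_1\Lambda\|z\|^2dt$, for an absolute $C_1\ge1$. The function $\theta(t)=e^{-2t/T}/(C_1\tau)$ satisfies $\dot\theta+\theta/T+\frac12C_1\Lambda\theta^2\le0$. Hence $\exp(\theta\|z\|^2-C\nu t/T)$, stopped at $T\wedge\vartheta$, is a supermartingale, and
\[ \PP\Big(\sup_{t\le T\wedge\vartheta}\|z\|>\sqrt D/\tau\Big)\le\exp(C\nu-cD/\tau^3)\le e^{-4\nu}.\]

\emph{Step 3: the Gaussian part.} Let $u=\sqrt{2T\log N}$ and
\[ \Theta_2=\Big(\sum_j\big(\sup_{t\le T}|\zeta_j(t)|-u\big)_+^2\Big)^{1/2}.\]
Each $\zeta_j$ is a standard Brownian motion, so \eqref{eq:max} gives $\EE\Theta_2^2\le8T\le8$. Proposition \ref{prop:known}(1) applies with $b^2=T\|\Gamma\|\le2\tau$. Since $\sqrt D/\tau\ge\delta^{-1/2}$, it gives
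\[ \PP(\Theta_2>\sqrt D/\tau)\le e^{-D/(8\tau^3)}\le e^{-4\nu}.\]
The covariance of $G_t[\zeta]$ is
\[ \int_0^{T-t}e^{-vA}\Gamma e^{-vA^*}dv=1-e^{-(T-t)A}e^{-(T-t)A^*},\]
which has norm at most $1$ and trace at most $\cD(T)\le D$. Thus $\EE\Theta_1\le2\sqrt D$, and Proposition \ref{prop:known}(1) with $b=2$ gives $\PP(\Theta_1>3\sqrt D)\le e^{-D/4}\le e^{-4\nu}$.

Suppose that $\vartheta>T$ and that none of the three exceptional events occurs. Then \eqref{eq:class} holds with $f_j=z_j+(O_j-1)(\zeta_j,0)$. From $\|O_j-1\|\le2\min(1,\alpha_j)$ we get $\|f\|\le\|z\|+2u\|\alpha\|+2\Theta_2$. Finally,
\[ u\|\alpha\|\le\tau\sqrt{2\eps NT\log N}=\frac{\sqrt2\,\delta^{3/2}}{\ell\tau^2}\sqrt D\le\frac{\sqrt D}\tau ,\]
so \eqref{eq:classbd} holds and $m\in\cC$.
\end{proof}

We measure paths in the norm
\[ \|w\|_*=\|w(T)\|+\Big(\frac1T\int_0^T\|w(t)\|^2dt\Big)^{1/2}.\]

\begin{lemm}[Covering]\label{lemm:cover}
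There is an absolute $C_2\ge1$ such that $\cC$ is a union of at most $e^{CD\log N}$ sets of diameter at most $C_2\sqrt D$.
\end{lemm}

\begin{proof}
We show that a subset $\cC'\subset\cC$ of diameter at most $r$, where $r\ge C_2\sqrt D$, splits into $e^{CD}$ sets of diameter at most $r/2$. This suffices: $\cC$ has diameter at most $4\sqrt N$ and $D\ge1$, so $C\log N$ steps reach the scale $C_2\sqrt D$.

\emph{Step 1: fixing the nonlinear response.} On $L^2(0,T;\CC^N)$ consider the seminorm
\[ [v]=\max_{j,\,t\le T}\Big|\int_0^t(Av)_j\Big| .\]
Let $u_0=\sqrt{2\ell\tau\log(8N)}$, and let $S$ be the symmetric set of paths with $\max_{j,t}|(AW(t))_j|\le u_0$. By \eqref{eq:max} and \eqref{eq:fact}, $\PP(W\in S)\ge\frac12$.

Suppose that $v_1,\dots,v_k$ have $L^2$ norm at most $\sqrt D$ and mutual $[\cdot]$-distances larger than $2u_0$. Then the events $\{W^{v_l}\in S\}$ are disjoint, and Proposition \ref{prop:known}(2) gives $k\le2e^D$. So the $L^2$ ball of radius $\sqrt D$ splits into at most $2e^D$ sets of $[\cdot]$-diameter at most $4u_0$.

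The components $s$ of the paths in $\cC'$ lie in an $L^2$ ball of radius $r\sqrt T$. By scaling, $\cC'$ splits into at most $2e^D$ classes in which $[s-s']\le4u_0r\sqrt{T/D}$. Within one class, Lemma \ref{lemm:atom} and \eqref{eq:alpha} yield
\begin{equation}\label{eq:small}
\begin{split}
\tau\sup_t\|\cR[As]-\cR[As']\|&\le32\,\tau^2u_0\,r\sqrt{\eps NT/D}\\
&\le C\tau^{5/2}\sqrt{\ell\eps/\delta}\,(\log N)\,r\le C\delta r .
\end{split}
\end{equation}

\emph{Step 2: fixing the amplified modes.} Let $P$ be the spectral projection of $e^{-T\bA^*}e^{-T\bA}$ onto $[0,\frac14)$. Then
\begin{equation}\label{eq:P}
\|x\|\le\|Px\|+2\|e^{-T\bA}x\|\qquad\text{for all }x .
\end{equation}
The range of $P$ is a subspace of $\CC^N\times\{0\}$ of complex dimension at most $\frac43\cD(T)\le\frac43D$. We can therefore split each class into $e^{CD}$ smaller classes in which $\|Pm(T)-Pm'(T)\|\le r/16$.

\emph{Step 3: solving backwards in time.} Take $m,m'$ in one of the resulting classes, with data $\zeta,f$ and $\zeta',f'$. Put
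\[ w=m-m',\qquad g=\cR[As]-\cR[As']+f-f' .\]
By \eqref{eq:class},
\[ d(w-g)=\bA(w-g)\,dt+\bA g\,dt+(d\zeta-d\zeta',0).\]
Apply Duhamel's formula on $[t,T]$ and use that $e^{-v\bA}$ is a contraction for $v\ge0$. Together with \eqref{eq:classbd} and \eqref{eq:small}, this gives
\begin{equation}\label{eq:back}
\begin{split}
\|w(t)-e^{-(T-t)\bA}w(T)\|&\le\|G_t[\zeta-\zeta']\|+(2+\tau)\sup\|g\|\\
&\le\|G_t[\zeta-\zeta']\|+C\delta r+C\sqrt D .
\end{split}
\end{equation}
Since $w(0)=0$, the case $t=0$ and \eqref{eq:P} show that $\|w(T)\|\le r/16+C\delta r+C\sqrt D$. Inserting this in \eqref{eq:back} and using the bound on $\Theta_1$ again,
\[ \|w\|_*\le r/8+C\delta r+C\sqrt D .\]
This is at most $r/2$ when $\delta$ is small and $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:crit}]
Let $r_0=C_2\sqrt D$. Choose one path from each set in Lemma \ref{lemm:cover}, and call its endpoint a \emph{center}. A center $m^0$ determines an orthonormal product basis, obtained from $\Psi_{m^0}$ by flipping factors to the orthogonal state. Let $V$ be the span, over all centers, of the basis vectors with at most $3r_0^2$ flips. Then
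\[ \dim V\le e^{CD\log N}(N+1)^{3r_0^2}\le e^{C\delta NT}.\]

If $m\in\cC$, then $\|m(T)-m^0\|\le r_0$ for some center $m^0$. In the state $\Psi_{m(T)}$, the number of flips relative to $m^0$ is a sum of independent Bernoulli variables. By \eqref{eq:bloch}, its mean is at most $r_0^2$. Hence
\[ \operatorname{dist}(\Psi_{m(T)},V)^2\le e^{(e-1)r_0^2-3r_0^2}\le e^{-D}\le e^{-4\nu}.\]

Let $\Pi'\le\Pi$ be the orthogonal projection onto $\Pi V$, and let $F=\Pi-\Pi'$. For every vector $\Psi$,
\[ \langle\Psi,F\Psi\rangle=\operatorname{dist}(\Pi\Psi,\Pi V)^2\le\operatorname{dist}(\Psi,V)^2 .\]
So Lemmas \ref{lemm:dom} and \ref{lemm:noise} give $\tr(F\rho_T)\le5e^{-\nu}$. On the other hand, Proposition \ref{prop:basic}(3) gives
\[ \tr(\Pi'\rho_T)\le e^{C\delta NT-(1-\eps)NT}\le e^{-NT/2}\le e^{-\nu}.\]
Adding the two bounds, $\tr(\Pi\rho_T)\le6e^{-\nu}$.
\end{proof}

\subsection{Low-rank damping}
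We next derive the trapping hypothesis from the rank of $\Gamma$. No information on the eigenvectors of the non-normal matrix $A$ is needed.

\begin{lemm}\label{lemm:rank}
Let $A$ be a coupling matrix with $\mu_n(A)\le\omega/n$ for all $n$. Let $M\ge1$ be an integer, and let $P_0$ be an orthogonal projection of rank at most $M$ with $\tr((1-P_0)\Gamma)\le1$. Then
\[ \cD(T)\le T+2M+3\sqrt{\omega MT}.\]
\end{lemm}

\begin{proof}
Define $\mathcal O:\CC^N\to L^2(0,T;\CC^N)$ by $(\mathcal Ox)(t)=\Gamma^{1/2}e^{-tA}x$. Then $\mathcal O^*\mathcal O=1-e^{-TA^*}e^{-TA}$, so $\|\mathcal O\|\le1$ and $\|\mathcal O\|_{\HS}^2=\cD(T)$. Moreover $\partial_t\mathcal O=-\mathcal OA$ and $\|(1-P_0)\mathcal O\|_{\HS}^2\le T$.

Divide $[0,T]$ into $k$ equal intervals, and let $\mathcal S$ be the projection that averages over each of them. Let $P_1$ project onto the first $\min(kM,N)$ right singular vectors of $A$. The contractions $\mathcal SP_0\mathcal O$ and $(1-\mathcal S)P_0\mathcal OP_1$ both have rank at most $kM$. For the remaining piece, Poincar\'e's inequality gives
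\[ \|(1-\mathcal S)P_0\mathcal O(1-P_1)\|_{\HS}^2\le\frac{T^2}{k^2}\|A(1-P_1)\|_{\HS}^2\le\frac{\omega^2T^2}{k^3M}.\]
The four pieces are orthogonal in the Hilbert--Schmidt inner product. Thus $\cD(T)\le T+2kM+\omega^2T^2/(k^3M)$, and we take $k=\lceil\sqrt{\omega T/M}\,\rceil$.
\end{proof}

\begin{prop}\label{prop:low}
Let $C_0\ge1$ and $\kappa\in\{0,1\}$, and let $M$ be an integer with $\sqrt N\le M\le C_0N(\log N)^{-26}$. Suppose that the coupling matrix $A$ has the following properties:
\begin{enumerate}
\item it is $(C_0N/M,\,C_0\log N)$-factorizable;
\item $\mu_n(A)\le C_0N(\log N)^\kappa/n$ for all $n$;
\item $\tr((1-P_0)\Gamma)\le1$ for an orthogonal projection $P_0$ of rank at most $M$.
\end{enumerate}
There are $c,C_3,N_0$ depending only on $C_0$ such that, for $N\ge N_0$ and $T=C_3(M/N)(\log N)^{2+\kappa}$, the probability of $\cN\le cN(\log N)^{-16-6\kappa}$ in $\rho_T$ is at most $6\exp(-cM(\log N)^{-5-2\kappa})$. Moreover,
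\[ c\,\frac{N^2}M(\log N)^{-18-7\kappa}\le\Rp\le2C_0\frac{N^2}M .\]
\end{prop}

\begin{proof}
Up to factors depending on $C_0$ and $C_3$, the parameters of Theorem \ref{theo:crit} are
\[ \tau\asymp(\log N)^{2+\kappa},\qquad \eps\asymp(\log N)^{-16-6\kappa},\qquad \nu\asymp M(\log N)^{-5-2\kappa}.\]
The upper bound on $M$ gives $T\le\eps$ for large $N$. By Lemma \ref{lemm:rank},
\[ \cD(T)\le3M+3\sqrt{C_0C_3}\,M(\log N)^{1+\kappa}\le\delta C_3M(\log N)^{1+\kappa}=D\]
once $C_3$ is large. So Theorem \ref{theo:crit} gives the probability bound. For large $N$ this bound is below $\frac12$, and therefore $\int_0^TR=\tr(\cN\rho_T)\ge\eps N/4$. This proves the lower bound on $\Rp$. The upper bound follows from Proposition \ref{prop:basic}(1) and \eqref{eq:fact}.
\end{proof}

\subsection{Dense ensembles}
From now on constants may depend on $a$ and $\varrho$. We center the ball at the origin. An $a$-separated configuration in it has $N\le C(1+L)^3$ points, so for large $N$ we have $L\ge1$ and $N\le CL^3$. Define
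\[ \mathcal Q=\frac{\pi}{5L}\ZZ^3,\qquad \gamma(q)=\min\Big(L,\,1+\frac1{||q|-1|}\Big)\langle q\rangle^{-4},\]
and define $\mathcal U:\ell^2(\mathcal Q;\CC^3)\to\CC^N$ by
\[ (\mathcal Uv)_j=L^{-3/2}\sum_{q\in\mathcal Q}\langle q\rangle^{-2}e^{iq\cdot x_j}\,\bar p_j\cdot v(q).\]

\begin{lemm}\label{lemm:free}
Let $A$ be given by \eqref{eq:free} for an $a$-separated configuration in a ball of radius $L$, and let $N$ be large. Put $B=\mathcal U\gamma^{1/2}$. Then:
\begin{enumerate}
\item $A$ is $(C+C\|B\|^2,\,C\log(2L))$-factorizable, and $\|B\|^2\le CL$;
\item $\mu_n(A)\le CL^3/n$ for all $n$;
\item $\tr((1-P_0)\Gamma)\le1$ for an orthogonal projection $P_0$ of rank at most $CL^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1): If $2<\lambda<L$, the set $\{\gamma>\lambda\}$ lies in the shell $||q|-1|<2/\lambda$. If $\lambda\le2$, it lies in a ball of radius $C\lambda^{-1/4}$. Counting lattice points and then integrating over $0<\lambda<L$,
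\begin{equation}\label{eq:count}
\#\{q\in\mathcal Q:\gamma(q)>\lambda\}\le CL^3\min(\lambda^{-1},\lambda^{-3/4}),\qquad L^{-3}\sum_q\gamma(q)\le C\log(2L).
\end{equation}

On the cube $[-5L,5L]^3$, the function $L^{-3/2}\sum_q\langle q\rangle^{-2}e^{iq\cdot x}v(q)$ has $H^2$ norm at most $C\|v\|$. The Sobolev inequality on the disjoint balls $B(x_j,a/2)$ therefore gives $\|\mathcal U\|\le C$. Consequently $\|B\|^2\le CL$. By \eqref{eq:count}, also $(BB^*)_{jj}\le C\log(2L)$.

Let $\varphi$ be the truncation of $e^{i|x|}/|x|$ in Lemma \ref{lemm:FT}. Replacing $e^{i|x|}/|x|$ by $\varphi$ in \eqref{eq:free} changes no off-diagonal entry and gives $0$ on the diagonal. On the cube, $\varphi(x)=(10L)^{-3}\sum_{q\in\mathcal Q}\hat\varphi(q)e^{iq\cdot x}$. Hence
\[ A=\tfrac12+BXB^*,\]
where $X$ is multiplication by the $3\times3$ matrices
\[ X(q)=-\frac{3i}{4000}\,\frac{\langle q\rangle^4\hat\varphi(q)}{\gamma(q)}\,(1-qq^T).\]
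By Lemma \ref{lemm:FT}, $\|X\|\le C$. This proves (1).

(2): The same representation and \eqref{eq:count} give $\mu_n(A)\le\frac12+CL^3/n$. Now use $n\le N\le CL^3$.

(3): From $\sin|x|/|x|=\frac1{4\pi}\int_{S^2}e^{i\theta\cdot x}d\theta$ we get $\Gamma=\mathcal V^*\mathcal V$. Here $\mathcal V:\CC^N\to L^2(S^2;\CC^3)$ sends the $j$-th basis vector to the unit vector
\[ \sqrt{3/(8\pi)}\,(1-\theta\theta^T)p_j\,e^{-i\theta\cdot x_j}.\]
Define $\mathcal V_0$ by replacing the exponential with its Taylor polynomial of degree $k-1$, where $k=\lceil8L\rceil$. The error is at most $L^k/k!\le e^{-L}$. The range of $\mathcal V_0$ consists of polynomials of degree at most $k+1$ restricted to $S^2$, so its dimension is at most $3(k+2)^2$. If $P_0$ projects onto $(\ker\mathcal V_0)^\perp$, then
\[ \tr((1-P_0)\Gamma)\le\|\mathcal V-\mathcal V_0\|_{\HS}^2\le Ne^{-2L}\le1 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} for dense ensembles]
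Here $\varrho L^3\le N\le CL^3$. By Lemma \ref{lemm:free}, Proposition \ref{prop:low} applies with $\kappa=0$ and $M=\lceil CL^2\rceil\asymp N^{2/3}$.
\end{proof}

\begin{rem}
The hypotheses of Proposition \ref{prop:low} pass from $A$ to $(A+A^*)/2$, with a larger $C_0$. So Theorem \ref{theo:main} also holds when $J$ is set to zero, which is the model simulated in \cite{HY25}.
\end{rem}

\subsection{Dilute clouds}
For random positions the bound $\|B\|^2\le CL$ improves to the optical depth.

\begin{proof}[Proof of Theorem \ref{theo:main} for dilute clouds]
We may assume $L\ge1$, since otherwise there is no admissible subset. Let $b(x)\in\ell^2(\mathcal Q)$ have entries $L^{-3/2}\langle q\rangle^{-2}\gamma(q)^{1/2}e^{-iq\cdot x}$. By \eqref{eq:count}, $\|b(x)\|^2\le C\log n$. For $x$ uniform in the ball, Parseval's identity on the cube gives
\[ \EE|\langle b(x),v\rangle|^2\le CL^{-3}\sum_q\gamma(q)|v(q)|^2\le CL^{-2}\|v\|^2 .\]
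The entries with $|q|>n$ contribute at most $Cn^{-5}$ to $\|b(x)\|^2$. There are at most $C(nL)^3$ other entries, and to these we apply Proposition \ref{prop:known}(3). Since $n/L^2\ge(\log n)^{26}$, with probability at least $1-1/n$ the sample points satisfy
\[ \sum_{j=1}^n|\langle b(x_j),v\rangle|^2\le C\frac n{L^2}\|v\|^2\qquad\text{for all }v .\]
Apply this to the three components of a vector in $\ell^2(\mathcal Q;\CC^3)$. It shows that $\|B\|^2\le CN/L^2$ for every subset of $N\ge n/2$ points and all polarizations.

For an $a$-separated subset, Lemma \ref{lemm:free} now gives hypotheses (1) and (3) of Proposition \ref{prop:low}, with $M=\lceil CL^2\rceil\ge cN^{2/3}$. Hypothesis (2) holds with $\kappa=1$, because $\|A\|_1\le CN\log N$ by \eqref{eq:fact}.
\end{proof}

\subsection{Atoms along a waveguide}
Here $\Gamma_{jk}=\cos(x_j-x_k)$ has rank at most $2$. This is too small for the probability bound to be informative, so we apply it to many independent copies.

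\begin{proof}[Proof of Theorem \ref{theo:main} for the waveguide]
Order the positions increasingly and let $\Delta=\diag(e^{ix_j})$. Then
\[ 2A=\Delta\Sigma\Delta^*+\Delta^*\Sigma^T\Delta,\qquad \Sigma_{jk}=1_{j>k}+\tfrac12\delta_{jk}.\]
The Fourier expansion of a step function on $\ZZ/2N\ZZ$ gives
\[ \Sigma_{jk}=\sum_{-N<l\le N}c_l\,e^{i\pi l(j-k)/N},\qquad |c_l|\le\frac C{1+|l|}.\]
The matrix $(e^{i\pi lj/N})_{j,l}$ has norm $\sqrt{2N}$. Splitting each $c_l$ into two factors of modulus $|c_l|^{1/2}$, we see that $\Sigma$ is $(CN,C\log N)$-factorizable and that $\mu_n(\Sigma)\le CN/n$. The same then holds for $A$.

The direct sum of $N$ copies of $A$ is a coupling matrix for $N^2$ atoms, and it satisfies the hypotheses of Proposition \ref{prop:low} with $M=2N$ and $\kappa=0$. The copies evolve independently, so their total emission rate is $NR(t)$. Hence $N\Rp\ge cN^3(\log N)^{-18}$. The upper bound follows from $\|\Gamma\|\le N$.
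\end{proof}

\appendix
\section{The truncated Green function}

Fix smooth functions $\chi_0,\chi_1:[0,\infty)\to[0,1]$ such that $\chi_0=0$ on $[0,a/4]$, $\chi_0=1$ on $[a/2,\infty)$, $\chi_1=1$ on $[0,3]$ and $\chi_1=0$ on $[4,\infty)$. For $L\ge1$ put $\chi(r)=\chi_0(r)\chi_1(r/L)$.

\begin{lemm}\label{lemm:FT}
The function $\varphi(x)=\chi(|x|)e^{i|x|}/|x|$ satisfies $|\hat\varphi(q)|\le C\gamma(q)\langle q\rangle^{-6}$, where $C$ depends only on $a$.
\end{lemm}

\begin{proof}
In polar coordinates,
\[ \hat\varphi(q)=\frac{2\pi}{i|q|}\big(I(1+|q|)-I(1-|q|)\big),\qquad I(v)=\int_0^\infty\chi(r)e^{ivr}dr .\]
For $k\ge1$, the $L^1$ norm of $\chi^{(k)}$ is bounded uniformly in $L$. So $|I(v)|\le\min(4L,C_k|v|^{-k})$. Taking $k=1$ for $\frac12\le|q|\le2$ and $k=10$ for $|q|>2$ proves the bound in these ranges. For $v\ge\frac12$ we have $|I'(v)|\le v^{-2}\|(r\chi)''\|_{L^1}\le C$. The mean value theorem then gives $|\hat\varphi(q)|\le C$ for $|q|\le\frac12$.
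\end{proof}

\end{document}
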